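\documentclass[11pt]{article}
\usepackage[textwidth=6in,textheight=8.4in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\textbf{JUMPS AND DIFFUSION IN RANDOM METASTABLE SYSTEMS WITH RESONANCES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
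\maketitle

\begin{abstract}\noindent
We study random perturbations of size $\eps$, with ergodic driving, of a piecewise expanding interval map with several invariant subintervals. We prove that every perturbation which is differentiable in $\eps$ and satisfies a uniform Lasota--Yorke inequality has a quenched Markov limit on the time scale $1/\eps$. Nothing is assumed about critical orbits, boundary points or the number of maps. The limiting rates are computable. They need not be the averaged sizes of the holes, and they can depend on time correlations of the driving. We then find the asymptotics of the diffusion coefficient and prove a central limit theorem throughout the regime $n\eps\to\infty$. For general driving, the uniform lower bound on the holes used in earlier work is replaced by integrability of their reciprocal size, and we show that this moment condition is optimal.
\end{abstract}

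\tableofcontents

\section{Introduction}
A chaotic system with several ergodic components typically loses them under a small perturbation. Orbits then equilibrate quickly inside one former component and only rarely move to another. One expects these moves to follow a finite state Markov chain, and expects this chain to govern the fluctuations of time averages.

For piecewise expanding interval maps, Keller and Liverani \cite{KL} obtained first order formulae for exchange rates. Gonz\'alez-Tokman, Hunt and Wright \cite{GHW} identified the limit of the invariant densities, and Dolgopyat and Wright \cite{DW} proved convergence of the jumps and of the rescaled diffusion coefficient. The last two papers exclude what we call \emph{resonances}: critical orbits may not land where the holes open, and no hole may open at the boundary between components. The transition rates are then the measures of the holes. B\'alint and Kom\'alovics \cite{BK} recently treated maps with a fixed turning point, where an additional localised state appears, again under a no-return condition on the other critical orbits.

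Independent random perturbations were studied from the annealed point of view in \cite{KL,BV}, and by Marcondes and Vaienti \cite{MV}, who obtain Markov limits for absolutely continuous noise by a resolvent method. In the quenched setting, the second Lyapunov exponent of random paired tent maps was estimated in \cite{Horan,GQ}, and the limiting invariant density was found in \cite{GP1}. Quenched central limit theorems (CLTs) for a fixed cocycle are classical; see \cite{Kifer,DFGV}.

The closest work to ours is that of Gonz\'alez-Tokman and Peters \cite{GP}, who extend \cite{DW} to ergodic driving. They exclude resonances and impose a condition on the branches of an associated open system. They also require that only finitely many maps occur for each $\eps$, and that the holes have size comparable to $\eps$ uniformly in the environment. We show that the Markov limit needs none of these hypotheses, and we determine what should replace the last one for the diffusion coefficient.

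\subsection{Statement of main results}
Let $T^0:I\to I$ be a piecewise $C^2$ expanding map whose ergodic absolutely continuous invariant measures (ACIMs) $\mu_1,\dots,\mu_m$ are mixing. Denote their densities by $\phi_j$ and their basins by $I_j$. We call the basins \emph{simple} if each is a finite union of intervals up to a null set; in \cite{GP} they are intervals. Let $\sigma$ be an invertible ergodic transformation of $(\Omega,\mathcal F,\PP)$, and let $T^\eps_\om$ be maps whose Perron--Frobenius operators $\LL^\eps_\om$ satisfy a uniform Lasota--Yorke inequality. These are conditions \textbf{(A1)} and \textbf{(A2)} of Section~\ref{sec:setting}.

Write $T_\om^{\eps(n)}=T^\eps_{\sigma^{n-1}\om}\circ\dots\circ T^\eps_\om$, and similarly for operators. Put
\begin{equation}\label{eq:FN}
M_N^\eps(\om)_{ij}=\mu_i\big((T_\om^{\eps(N)})^{-1}I_j\big),\qquad
F_N(\om)=\lim_{\eps\to0}\frac{M^\eps_N(\om)-\Id}{\eps}.
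\end{equation}
Condition \textbf{(A3)} says that the perturbation is small and moves mass $O(\eps)$ between basins, with an integrable constant. Condition \textbf{(A4)} says that the limits $F_N$ exist. We verify both for two classes: the perturbations that are differentiable in $\eps$ at $0$, called \textbf{(D)}, and the non-resonant ones, called \textbf{(NR)}. The second class contains the systems of \cite{GP}.

\begin{theorem}\label{thm:gen}
Assume \textbf{(A1)} and \textbf{(A2)}.
\begin{itemize}
\item[(a)] If \textbf{(A3)} and \textbf{(A4)} hold, there are a Markov generator $G$ and constants $C>0$, $\theta\in(0,1)$ such that $|\EE(F_{N+1}-F_N)-G|\le C\theta^N$ for all $N$.
\item[(b)] If \textbf{(D)} holds and the basins are simple, then \textbf{(A3)} and \textbf{(A4)} hold. If \textbf{(D)} holds and the basins are arbitrary, every sequence $\eps_k\to0$ has a non-random subsequence along which they hold. In both cases $F_N$ is given by \eqref{eq:tangent} and \eqref{eq:explicit}.
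\item[(c)] If \textbf{(NR)} holds, then so do \textbf{(A3)} and \textbf{(A4)}. Moreover $G_{ij}=\EE\beta_{ij}$ for $i\ne j$, where $\eps\beta_{ij}(\om)$ is the asymptotic $\mu_i$-measure of the hole from $I_i$ to $I_j$.
\end{itemize}
\end{theorem}

The subsequence in (b) cannot be avoided (Example~\ref{ex:sub}). The formula in (c) can fail under resonance, where $G$ is not even determined by the law of a single map $T^\eps_\om$ (Example~\ref{ex:res}).

Our second result describes the jumps. Let $z(x)=j$ for $x\in I_j$. Given integers $N_\eps\ge1$ with $\eps N_\eps\to0$, we observe the orbit every $N_\eps$ steps:
\[
X^\eps_t(x)=z\big(T_\om^{\eps(n)}x\big),\qquad n=N_\eps\lfloor t/(\eps N_\eps)\rfloor .
\]

\begin{theorem}\label{thm:jump}
Assume \textbf{(A1)}--\textbf{(A4)}. For a.e.\ $\om$ the following holds for every probability density $f\in L^1(I)$. Let $x$ have density $f$, and let $X$ be the Markov chain with generator $G$ and initial law $(\int_{I_j}f)_j$.
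\begin{itemize}
\item[(a)] The finite-dimensional distributions of $X^\eps$ converge to those of $X$.
\item[(b)] Suppose that the basins are simple and $N_\eps\to\infty$, or that \textbf{(NR)} holds and $N_\eps=1$. Then for every $S>0$, the number of jumps of $X^\eps$ in $[0,S]$, their times and the states visited converge jointly in law to those of $X$. In particular, $X^\eps$ converges in law to $X$ in the Skorokhod topology.
\end{itemize}
\end{theorem}

The lag $N_\eps$ may diverge arbitrarily slowly. Its role is to discard the immediate recrossings that resonances can produce.

For the diffusion coefficient, let $\rho^\eps_n(\om)$ be the norm of $\LL_\om^{\eps(n)}$ on the $\BV$ functions of integral zero, and put
\[
\tau^\eps_S(\om)=\eps\sum_{n\ge S/\eps}\rho_n^\eps(\om).
\]
We consider two integrability conditions, which are verified in Theorem~\ref{thm:crit}:
\[
\textbf{(U)}\quad\lim_{S\to\infty}\limsup_{\eps\to0}\EE\tau_S^\eps=0,
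\qquad\quad
\textbf{(U*)}\quad \EE\sup_{\eps\le\eps_0}\tau^\eps_0<\infty\ \text{ for some }\eps_0>0 .
\]
An \emph{observable} is a measurable $\psi:\Omega\times I\to\RR$ with $\esssup_\om\|\psi_\om\|_{\BV}<\infty$. Given a random invariant measure $\mu^\eps_\om$, set $\tilde\psi^\eps_\om=\psi_\om-\mu^\eps_\om(\psi_\om)$ and
\begin{gather}
W_n=\sum_{k=0}^{n-1}\tilde\psi^\eps_{\sigma^k\om}\circ T_\om^{\eps(k)},\qquad
\Gamma^\eps_n(\om)=\int\tilde\psi^\eps_\om\cdot\tilde\psi^\eps_{\sigma^n\om}\circ T_\om^{\eps(n)}\,d\mu^\eps_\om,\notag\\
\Sigma_\eps^2=\EE\Gamma^\eps_0+2\sum_{n\ge1}\EE\Gamma^\eps_n.\label{eq:GK}
\end{gather}

\begin{theorem}\label{thm:diff}
Assume \textbf{(A1)}--\textbf{(A4)}, and that $G$ has a unique stationary distribution $p$. For an observable $\psi$, put
\[
\hat\Psi_j=\EE\mu_j(\psi_\om)-\sum_ip_i\,\EE\mu_i(\psi_\om),\qquad
D=2\sum_jp_j\hat\Psi_j\int_0^\infty(e^{tG}\hat\Psi)_j\,dt .
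\]
\begin{itemize}
\item[(a)] For small $\eps$ there is a unique random ACIM $\mu_\om^\eps=\phi^\eps_\om\,\leb$, and $\phi^\eps_\om\to\sum_jp_j\phi_j$ in $L^1(I)$ for a.e.\ $\om$.
\item[(b)] Assume \textbf{(U)}. For small $\eps$ the series \eqref{eq:GK} converges absolutely, and for a.e.\ $\om$ the law of $W_n/\sqrt n$ under $\mu^\eps_\om$ tends to $\mathcal N(0,\Sigma_\eps^2)$. Moreover,
\[
\lim_{\eps\to0}\eps\Sigma_\eps^2=D .
\]
\item[(c)] As $\eps\to0$ and $n\eps\to\infty$, the law of $\sqrt{\eps/n}\,W_n$ under $\mu^\eps_\om$ tends to $\mathcal N(0,D)$. This holds in $\PP$-probability under \textbf{(U)}. It holds for a.e.\ $\om$ under \textbf{(U*)}, which implies \textbf{(U)}.
\end{itemize}
\end{theorem}

When $D>0$ the range in (c) is the largest possible, because $|\sqrt{\eps/n}\,W_n|\le C\sqrt{n\eps}$.

The last theorem involves the \emph{leak} $h^\eps(\om)$ defined in \eqref{eq:leak}, which for simple basins is comparable to the total length of the holes. It also involves a connectivity condition \textbf{(A5)} on the relative sizes of the transition probabilities.

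\begin{theorem}\label{thm:crit}
In the setting of Theorem~\ref{thm:diff}, the following hold.
\begin{itemize}
\item[(a)] Suppose that $T^\eps_\om$ is a measurable function of a random element $Y(\om)$, and that the strong mixing coefficients of $(Y\circ\sigma^n)_n$ satisfy $\sum_n\alpha(n)<\infty$. Then \textbf{(U)} holds.
\item[(b)] For arbitrary ergodic driving, suppose that \textbf{(A5)} holds and that $h^\eps\ge\eps\beta$ for small $\eps$, where $\beta>0$ and $\EE(1/\beta)<\infty$. Then \textbf{(U*)} holds.
\item[(c)] The moment condition in (b) is optimal. Let $\nu$ be any probability measure on $(0,1]$ with $\int a^{-1}d\nu(a)=\infty$. There is a system with $m=2$ satisfying \textbf{(A1)}--\textbf{(A5)}, \textbf{(D)} and \textbf{(NR)}, with $G$ irreducible and $h^\eps\asymp\eps a$ for a random variable $a$ of law $\nu$, in which \eqref{eq:GK} diverges for $\psi(x)=\operatorname{sign}x$ and every small $\eps$.
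\end{itemize}
\end{theorem}

These results contain \cite[Theorems 1.2 and 1.3]{GP}; see Remark~\ref{rem:compare}. When $\Omega$ is a point they extend the limit theorems of \cite{DW} to resonant maps. We retain the Lasota--Yorke inequality, without which mass can concentrate at a point \cite{Keller,BK}. We do not obtain rates of convergence.

We avoid open systems, multiplicative ergodic theory and growth lemmas. Instead we derive an approximate linear recursion for the masses of the basins and average it. Three ingredients come from earlier work. Rescaling space by $1/\eps$ near a boundary fixed point was used in \cite[Section 3.2]{KL} to find an annealed eigenvalue, and \textbf{(A4)} is an analogue of the existence of the coefficients $q_k$ in that paper. Contraction over time blocks of length $O(1/\eps)$ appears in \cite{DW,GP}. The CLT is proved by Lindeberg's method in the form given by Rio \cite{Rio}.

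Sections~\ref{sec:prelim} and~\ref{sec:setting} fix notation and hypotheses. Theorem~\ref{thm:gen} is proved in Section~\ref{sec:gen}, Theorem~\ref{thm:jump} in Section~\ref{sec:jump}, and Theorems~\ref{thm:diff} and~\ref{thm:crit}(a),(b) in Section~\ref{sec:diff}. Section~\ref{sec:ex} contains the examples and the proof of Theorem~\ref{thm:crit}(c).

\section{Preliminaries}\label{sec:prelim}
Let $I$ be a compact interval of length at least $1$. On $\BV=\BV(I)$ we use the norm $\|f\|=\var f+\|f\|_1$. Then $\|f\|_\infty\le\|f\|$ and $\|fg\|\le2\|f\|\|g\|$, and the unit ball is compact in $L^1$. Let $\BV_0$ be the subspace of functions of integral zero. The Perron--Frobenius operator of a non-singular map $T$ is defined by $\int g\,\LL f=\int (g\circ T)f$ and is a contraction of $L^1$. A random ACIM is given by a measurable family of probability densities with $\LL_\om\phi_\om=\phi_{\sigma\om}$.

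Mass vectors are row vectors with the $\ell^1$ norm $|\cdot|$, and matrices carry the induced norm. A directed graph is \emph{rooted} if some vertex can be reached from every other. Constants $C,c>0$ may change from line to line and do not depend on $\om$, $\eps$ or time parameters.

The parameter $\eps$ ranges over a Borel subset of $(0,1]$ accumulating at $0$, for instance a sequence. We take $\PP$ complete and $(\eps,\om,x)\mapsto T^\eps_\om(x)$ measurable, and the null sets in our hypotheses do not depend on $\eps$. All suprema below are then measurable. Those over a ball of $\BV$ reduce to a countable $L^1$-dense subset, and those over $\eps$ are covered by the measurable projection theorem.

\begin{lemma}\label{lem:birk}
Let $g\in L^1(\PP)$. For a.e.\ $\om$, every $S>0$ and every continuous $u:[-S,S]\to\RR$,
\[
\max_{-S/\eps\le k\le n\le S/\eps}\Big|\eps\sum_{l=k}^{n-1}u(\eps l)g(\sigma^l\om)-\EE g\int_{\eps k}^{\eps n}u\Big|\to0,
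\qquad \eps\max_{|l|\le S/\eps}|g(\sigma^l\om)|\to0 .
\]
\end{lemma}
\begin{proof}
For constant $u$ this is Birkhoff's theorem for $\sigma$ and $\sigma^{-1}$, which also gives the second limit. The case of step functions follows. A uniform approximation of $u$ gives the general case, since $\eps\sum_{|l|\le S/\eps}|g(\sigma^l\om)|$ stays bounded.
\end{proof}

\section{Metastable systems and their perturbations}\label{sec:setting}
\subsection{The initial system}
\begin{itemize}
\item[\textbf{(A1)}] Expansion and mixing components.\\
There is a partition of $I$ with set of endpoints $\mathcal C^0=\{c_0<\dots<c_{k_*}\}$ such that $T^0|_{(c_{k-1},c_k)}$ extends to a $C^2$ function $\hat T^0_k$, with $|(\hat T_k^0)'|>1$, on a compact interval $U_k$ containing $[c_{k-1},c_k]$ in its interior. Every ergodic ACIM of $T^0$ is mixing.
\end{itemize}
We use the following classical facts \cite{LaY,LiY,HK}. There are finitely many ergodic ACIMs, their densities $\phi_j$ lie in $\BV$, and $\{\phi_j>0\}$ agrees up to a null set with a finite union $\Lambda_j$ of closed intervals. The basins $I_j=\bigcup_n(T^0)^{-n}\Lambda_j$ are invariant and partition $I$, up to null sets. Define
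\[
\ell(f)=\Big(\int_{I_j}f\Big)_{j=1}^m,\qquad \Phi u=\sum_ju_j\phi_j,\qquad \Pi=\Phi\circ\ell .
\]
Then $\ell\circ\LL^0=\ell$, the projection $\Pi$ is a contraction of $L^1$, and for some $\theta\in(0,1)$,
\begin{equation}\label{eq:gap}
\|(\LL^0)^nf-\Pi f\|\le C\theta^n\|f\| .
\end{equation}
For simple basins, let $P$ be the union of the images of $\mathcal C^0\cup\bigcup_j\partial I_j$ under $(T^0)^n$, $n\ge1$. As in \cite{GHW}, $T^0$ takes both one-sided values at a point of $\mathcal C^0$.

\subsection{The perturbations}
\begin{itemize}
\item[\textbf{(A2)}] Ergodic driving and uniform Lasota--Yorke inequality.\\
The map $\sigma$ is invertible, $\PP$-preserving and ergodic. The maps $T^\eps_\om:I\to I$ are non-singular, and there are $K_0\ge1$ and $\theta\in(0,1)$ such that for all $\eps,n,f$ and a.e.\ $\om$,
\begin{equation}\label{eq:LY}
\|\LL_\om^{\eps(n)}f\|\le K_0(\theta^n\|f\|+\|f\|_1).
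\end{equation}
\end{itemize}
We take the same $\theta$ in \eqref{eq:gap} and \eqref{eq:LY}, and put $K=2K_0$, so that $\|\LL^{\eps(n)}_\om\|\le K$. Define
\begin{equation}\label{eq:leak}
\eta^\eps(\om)=\sup_{\|f\|\le1}\|(\LL^\eps_\om-\LL^0)f\|_1,\qquad
h^\eps(\om)=\sup_{\|f\|\le1}|\ell(\LL^\eps_\om f)-\ell(f)|\le\eta^\eps(\om).
\end{equation}
\begin{itemize}
\item[\textbf{(A3)}] Small perturbation and integrable leak.\\
For a.e.\ $\om$, $\eta^\eps(\om)\to0$ and $h^\eps(\om)\le\eps B(\om)$, where $B\in L^1(\PP)$.
\item[\textbf{(A4)}] Finite-time rates.\\
For every $N$, the limit $F_N(\om)$ in \eqref{eq:FN} exists for a.e.\ $\om$.
\end{itemize}
The next condition is used only in Theorem~\ref{thm:crit}(b).
\begin{itemize}
\item[\textbf{(A5)}] Uniform connectivity.\\
We have $\eta^\eps\to0$ uniformly in $\om$. There is $c_*>0$ such that, for infinitely many $N$, the graph on $\{1,\dots,m\}$ with an edge $i\to j$, $i\neq j$, whenever
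\[
M_N^\eps(\om)_{ij}\ge c_*\sum_{k<N}h^\eps(\sigma^k\om)
\]
is rooted for a.e.\ $\om$ and all $\eps$ below a threshold depending on $N$.
\end{itemize}

The \emph{holes} are $H^\eps_{ij,\om}=I_i\cap(T_\om^\eps)^{-1}I_j$ for $i\ne j$, and $H^\eps_\om$ is their union. We have
\begin{equation}\label{eq:holes}
\ell_j(\LL_\om^\eps f)-\ell_j(f)=\sum_{i\ne j}\Big(\int_{H^\eps_{ij,\om}}f-\int_{H^\eps_{ji,\om}}f\Big).
\end{equation}
Hence $h^\eps(\om)\le2\,\leb(H^\eps_\om)$. For simple basins, taking $f=\one_{I_j}$ gives $h^\eps(\om)\ge c\,\leb(H^\eps_\om)$.

Suppose that $T^\eps_\om$ has $k_*$ branches, with endpoints $c^\eps_{k,\om}$, and that the $k$th branch is the restriction of some $\hat T^\eps_{k,\om}\in C^1(U_k)$. We then put
\[
d^\eps(\om)=\min\Big\{1,\ \max_k|c^\eps_{k,\om}-c_k|+\max_k\|\hat T^\eps_{k,\om}-\hat T^0_k\|_{C^1(U_k)}\Big\},
\]
and otherwise we put $d^\eps(\om)=1$. The estimate
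\begin{equation}\label{eq:triple}
\eta^\eps(\om)\le Cd^\eps(\om)
\end{equation}
is standard (cf.\ \cite[Lemma 13]{Keller}). Indeed, we may assume $d^\eps$ small. Moving the endpoints costs $O(d^\eps)\|f\|_\infty$. The images of $g=f\one_{[c_{k-1},c_k]}$ under the two extended branches differ in $L^1$ by $\|g-(g\circ\kappa)\kappa'\|_1\le Cd^\eps\|f\|$, because $\kappa=(\hat T_k^0)^{-1}\circ\hat T^\eps_{k,\om}$ is $O(d^\eps)$-close to the identity in $C^1$.

Our two classes of perturbations are the following.
\begin{itemize}
\item[\textbf{(D)}] Differentiable perturbations.\\
For some $B\in L^1(\PP)$ and a.e.\ $\om$, we have $d^\eps(\om)\le\eps B(\om)$, and the following limits exist for all $k$ and all $x\in[c_{k-1},c_k]$:
\[
\dot c_{k,\om}=\lim_{\eps\to0}\frac{c^\eps_{k,\om}-c_k}{\eps},\qquad
\dot T_{k,\om}(x)=\lim_{\eps\to0}\frac{\hat T^\eps_{k,\om}(x)-\hat T_k^0(x)}{\eps}.
\]
\item[\textbf{(NR)}] Non-resonant perturbations.\\
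The basins are simple, and there are a finite set $H^0$ disjoint from $P$ and $B\in L^1(\PP)$ such that for a.e.\ $\om$:
\begin{itemize}
\item[(i)] $d^\eps(\om)\to0$, and every neighbourhood of $H^0$ contains $H^\eps_\om$, up to a null set, for small $\eps$;
\item[(ii)] $\leb(H^\eps_\om)\le\eps B(\om)$, and $\beta_{ij}(\om)=\lim_{\eps\to0}\eps^{-1}\mu_i(H^\eps_{ij,\om})$ exists for $i\ne j$.
\end{itemize}
\end{itemize}

\section{The generator}\label{sec:gen}
In this section we prove Theorem~\ref{thm:gen}. We first show that the flux between basins is almost a linear function of their masses.

\subsection{The rate matrix}
Assume \textbf{(A1)}--\textbf{(A4)}. Define the rescaled flux
\[
J^\eps_\om f=\eps^{-1}\big(\ell(\LL^\eps_\om f)-\ell(f)\big),\qquad\text{so that}\quad |J^\eps_\om f|\le B(\om)\|f\| .
\]
An evolved density $g$ is close to $\Pi g$ in $L^1$, but this does not determine $J^\eps_\om g$. The next lemma provides an approximation in the strong norm.

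\begin{lemma}\label{lem:loc}
Let $\|f\|\le1$, $n\ge2N$ and $g=\LL^{\eps(n)}_{\sigma^{-n}\om}f$. Then
\[
\|g-\Pi g\|_1+\big\|g-\LL^{\eps(N)}_{\sigma^{-N}\om}\Pi g\big\|\le C\delta^\eps_N(\om),
\qquad \delta^\eps_N(\om):=\theta^N+\sum_{k=1}^{2N}\eta^\eps(\sigma^{-k}\om).
\]
\end{lemma}
\begin{proof}
Let $g'$ and $g''$ be the iterates of $f$ that precede $g$ by $N$ and $2N$ steps. Their norms are at most $K$. By \eqref{eq:gap} and the identity
\[
\LL^{\eps(k)}_{\om'}-(\LL^0)^k=\sum_{l<k}(\LL^0)^{k-l-1}(\LL^\eps_{\sigma^l\om'}-\LL^0)\LL_{\om'}^{\eps(l)},\qquad \om'=\sigma^{-2N}\om,
\]
both $g'$ and $g$ are within $C\delta_N^\eps(\om)$ of $\Pi g''$ in $L^1$. The same is then true of $\Pi g$. This bounds $\|g-\Pi g\|_1$ and $\|g'-\Pi g\|_1$. Now apply \eqref{eq:LY} to $g'-\Pi g$.
\end{proof}

\begin{lemma}\label{lem:rate}
There is a random matrix $A$ with $|A|\le CB$ and $|(F_{N+1}-F_N)\circ\sigma^{-N}-A|\le C\theta^NB$. There are also functions $C(1+B)\ge e_0\ge e_1\ge\dots\ge0$, tending to $0$ a.e.\ and in $L^1(\PP)$, such that
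\begin{equation}\label{eq:eq}
\|g-\Pi g\|_1+|J^\eps_\om g-\ell(g)A(\om)|\le e_q(\om)\|f\|
\end{equation}
whenever $g=\LL^{\eps(n)}_{\sigma^{-n}\om}f$, $n\ge q$ and $q\eps\le1$.
\end{lemma}
\begin{proof}
Let $A_N^\eps=\eps^{-1}(M^\eps_{N+1}-M^\eps_N)\circ\sigma^{-N}$ for $N\ge0$. Then
\[
uA^\eps_N(\om)=J^\eps_\om\LL^{\eps(N)}_{\sigma^{-N}\om}\Phi u ,
\]
so $|A_N^\eps|\le CB$. By \textbf{(A4)}, $A_N^\eps\to A_N:=(F_{N+1}-F_N)\circ\sigma^{-N}$ almost everywhere. Since $\LL^0\Phi=\Phi$,
\[
u(A^\eps_{N+1}-A_N^\eps)(\om)=J^\eps_\om\LL^{\eps(N)}_{\sigma^{-N}\om}(\LL^\eps_{\sigma^{-N-1}\om}-\LL^0)\Phi u .
\]
By \eqref{eq:LY} this has norm at most $CB(\om)(\theta^N+\eta^\eps(\sigma^{-N-1}\om))|u|$. Hence $|A_{N+1}-A_N|\le C\theta^NB$, and we set $A=\lim_NA_N$.

Define $e_q(\om)$ as the supremum of the left side of \eqref{eq:eq} over $\|f\|\le1$, $n\ge q$ and $q\eps\le1$. Clearly $e_0\le C(1+B)$. If $n\ge2N$, Lemma~\ref{lem:loc} bounds this left side by
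\[
C(1+B(\om))\delta_N^\eps(\om)+|A_N^\eps(\om)-A(\om)| .
\]
Thus $\lim_qe_q\le C(1+B)\theta^N$ for every $N$. Dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(a)]
Put $G=\EE A$. The estimate follows from Lemma~\ref{lem:rate} and gives $G=\lim_NN^{-1}\EE F_N$. As $M_N^\eps$ is stochastic, $F_N$ has zero row sums and non-negative off-diagonal entries. Hence so does $G$.
\end{proof}

\subsection{Differentiable perturbations}
Extend functions by zero outside $I$. We say that a family $(f^\eps)$ \emph{has profiles} if, for every $y\in I$, the functions $u\mapsto f^\eps(y+\eps u)$ converge in $L^1_{\rm loc}(\RR)$ to some $f_y$. The constant family $\phi_i$ has profiles $\phi_i(y^-)\one_{u<0}+\phi_i(y^+)\one_{u>0}$.

\begin{lemma}\label{lem:tangent}
Assume \textbf{(D)}. For a.e.\ $\om$, if $(f^\eps)$ has profiles $f_x$, then $(\LL^\eps_\om f^\eps)$ has at each $y$ the profile
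\begin{equation}\label{eq:tangent}
u\longmapsto\sum_{\substack{k,\ x\in[c_{k-1},c_k]\\ \hat T^0_k(x)=y}}\frac1{|(\hat T^0_k)'(x)|}\,\big(f_x\one_{V_{k,x}}\big)\Big(\frac{u-\dot T_{k,\om}(x)}{(\hat T^0_k)'(x)}\Big).
\end{equation}
Here $V_{k,x}$ is $(\dot c_{k-1,\om},\infty)$ if $x=c_{k-1}$, it is $(-\infty,\dot c_{k,\om})$ if $x=c_k$, and it is $\RR$ otherwise.
\end{lemma}
\begin{proof}
For small $\eps$, the $k$th branch sends points to within $O(\eps)$ of $y$ only if $y=\hat T^0_k(x)$ for some $x\in[c_{k-1},c_k]$. Such points lie within $O(\eps)$ of $x$. The rescaled branch
\[
v\mapsto\eps^{-1}\big(\hat T^\eps_{k,\om}(x+\eps v)-y\big)
\]
converges in $C^1$ on compact sets to $v\mapsto(\hat T^0_k)'(x)v+\dot T_{k,\om}(x)$. The indicator of its rescaled domain converges a.e.\ to $\one_{V_{k,x}}$. Push-forwards are $L^1$ contractions and converge on continuous compactly supported functions. We may therefore pass to the limit on each branch and sum.
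\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(b)]
Condition \textbf{(A3)} follows from \eqref{eq:leak} and \eqref{eq:triple}. Fix $i$, and put
\[
E_0=\Lambda_i,\qquad E_{n+1}=\bigcup_k\hat T^0_k(E_n\cap[c_{k-1},c_k]).
\]
Each $E_n$ is a finite union of closed intervals and points, contained in $I_i$ up to a null set. For small $\eps$, a point within $O(\eps)$ of both $E_n$ and $[c_{k-1},c_k]$ is within $O(\eps)$ of their intersection. By induction, $f^\eps=\LL_\om^{\eps(N)}\phi_i$ vanishes outside the $R\eps$-neighbourhood of $E_N$, for some $R=R(\om,N)$. So for $j\ne i$ and small $\eps$,
\[
\eps^{-1}M^\eps_N(\om)_{ij}=\sum_{y\in\partial E_N}\int_{-R}^R\one_{I_j}(y+\eps u)f^\eps(y+\eps u)\,du .
\]
By Lemma~\ref{lem:tangent}, $(f^\eps)$ has profiles $f_y$. If each $\one_{I_j}(y+\eps\,\cdot)$ has a weak-$*$ limit $\chi_{j,y}$ in $L^\infty(\RR)$, we obtain
\begin{equation}\label{eq:explicit}
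F_N(\om)_{ij}=\sum_{y\in\partial E_N}\int\chi_{j,y}f_y .
\end{equation}
The diagonal entries then converge because row sums vanish.

For simple basins the limits $\chi_{j,y}$ exist, since $\one_{I_j}$ is a.e.\ constant near $y$ on each side. In general, the pairs $(j,y)$ that occur for some $i$ and $N$ form a countable set depending only on $T^0$. Weak-$*$ compactness and a diagonal argument give the subsequence.
\end{proof}

\begin{remark}
Suppose that some ergodic ACIM is not mixing. Then an iterate $(T^0)^q$ satisfies \textbf{(A1)} \cite{HK}. Consider the cocycle $T_\om^{\eps(q)}$ over one of the finitely many ergodic components of $\sigma^q$. Under \textbf{(A2)} and \textbf{(D)} it satisfies \textbf{(A3)}, by the identity in the proof of Lemma~\ref{lem:loc}. The proof above, applied to $N\in q\mathbb N$ and the basins of $(T^0)^q$, gives \textbf{(A4)}, along subsequences if these basins are not simple. In this form our results apply to every piecewise $C^2$ expanding map $T^0$.
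\end{remark}

\subsection{Non-resonant perturbations}
\begin{lemma}\label{lem:cont}
Suppose that the basins are simple and $y\notin P$. Then $\phi_i$ has a version continuous at $y$, and for every $N\ge0$,
\[
\esssup_{|x-y|<\delta}\big|\LL_\om^{\eps(N)}\phi_i(x)-\phi_i(y)\big|\to0
\quad\text{as}\quad\delta+\max_{k<N}d^\eps(\sigma^k\om)\to0 .
\]
\end{lemma}
\begin{proof}
The point $y$ is not an endpoint of the image of a branch of $T^0$. Its preimages $y_k$ lie outside $P\cup\mathcal C^0\cup\bigcup_j\partial I_j$. Hence, for $|x-y|+d^\eps(\om)$ small,
\[
\LL^\eps_\om f(x)=\sum_k\frac{f(x_k)}{|(T^\eps_\om)'(x_k)|},
\]
with exactly one preimage $x_k$ of $x$ for each $y_k$. As $|x-y|+d^\eps(\om)\to0$, we have $x_k\to y_k$ and $(T^\eps_\om)'(x_k)\to(T^0)'(y_k)$.

Apply this first to $T^0$ itself. By induction on $n\ge1$, $(\LL^0)^n\one_{I_i}$ is continuous at every point outside $P$. By \eqref{eq:gap} these functions converge uniformly to $\leb(I_i)\phi_i$, which proves the case $N=0$. The displayed formula and the identity $\phi_i(y)=\sum_k\phi_i(y_k)/|(T^0)'(y_k)|$ then give the claim by induction on $N$, for all $y\notin P$ at once.
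\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}(c)]
Condition \textbf{(A3)} follows from \eqref{eq:holes} and \eqref{eq:triple}. By Lemma~\ref{lem:cont}, for each $N$ and a.e.\ $\om$,
\begin{equation}\label{eq:onholes}
\esssup_{H^\eps_\om}\big|\LL^{\eps(N)}_{\sigma^{-N}\om}\phi_i-\phi_i\big|\to0 .
\end{equation}
Summing \eqref{eq:holes} over $N$ steps therefore gives
\begin{equation}\label{eq:add}
M_N^\eps(\om)-\Id=\sum_{k<N}\big(M_1^\eps(\sigma^k\om)-\Id\big)+o(1)\sum_{k<N}\leb(H^\eps_{\sigma^k\om}).
\end{equation}
Thus $F_N=\sum_{k<N}F_1\circ\sigma^k$, where $(F_1)_{ij}=\beta_{ij}$ for $i\ne j$. In particular $A=F_1$.
\end{proof}

\section{The jump processes}\label{sec:jump}
We assume \textbf{(A1)}--\textbf{(A4)} from now on. We first average the recursion for the masses, and then control the jumps by counting them.

\subsection{The averaged Markov jump process}
\begin{lemma}\label{lem:avg}
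For a.e.\ $\om$ and every $S>0$,
\[
\big|\ell\big(\LL^{\eps(n-k)}_{\sigma^k\om}f\big)-\ell(f)e^{\eps(n-k)G}\big|\to0\qquad(\eps\to0),
\]
uniformly over $-S/\eps\le k\le n\le S/\eps$ and over $f$ in any relatively compact subset of $L^1(I)$.
\end{lemma}
\begin{proof}
Both terms are $1$-Lipschitz in $f\in L^1$ and $\BV$ is dense, so it suffices to treat $\|f\|\le1$. Fix $\om$ satisfying Lemma~\ref{lem:birk} for $B$, the entries of $A$ and all $e_q$. Take any sequence $\eps\to0$, with $k=k_\eps$ and $f=f_\eps$. It is enough to prove convergence, uniformly in $n$, along a subsequence.

Put $u_n=\ell(\LL^{\eps(n-k)}_{\sigma^k\om}f)$ for $n\ge k$, and $u_n=u_k$ for $n<k$. Then $|u_n|\le1$ and $|u_{n+1}-u_n|\le K\eps B(\sigma^n\om)$. Lemma~\ref{lem:birk} gives $|u_n-u_{n'}|\le C\eps|n-n'|+o(1)$ uniformly for $|n|,|n'|\le S/\eps$. By the Arzel\`a--Ascoli argument, along a subsequence we have $\eps k\to s$ and $\max_{|n|\le S/\eps}|u_n-u(\eps n)|\to0$, for a Lipschitz function $u$. By \eqref{eq:eq}, for fixed $q$ and small $\eps$,
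\[
\Big|u_n-u_k-\eps\sum_{l=k}^{n-1}u_lA(\sigma^l\om)\Big|
\le\eps\sum_{|l|\le S/\eps}e_q(\sigma^l\om)+q\eps\max_{|l|\le S/\eps}e_0(\sigma^l\om).
\]
The right side tends to $2S\,\EE e_q$. On the left we may replace $u_l$ by $u(\eps l)$ and apply Lemma~\ref{lem:birk}. Letting $q\to\infty$ gives $u(t)=u(s)+\int_s^tu(t')G\,dt'$ for $t\ge s$. Hence $u(t)=u(s)e^{(t-s)G}$.
\end{proof}

\subsection{Approximation of jumps}
Let $\mathsf n(X)$ be the number of jumps of a right-continuous step path $X$ in $[0,S]$.

\begin{lemma}\label{lem:count}
Suppose that the finite-dimensional distributions of $X^\eps$ converge to those of $X$, and that $\limsup_\eps\mathbf E\,\mathsf n(X^\eps)\le\mathbf E\,\mathsf n(X)$. Then the conclusion of Theorem~\ref{thm:jump}(b) holds on $[0,S]$.
\end{lemma}
\begin{proof}
Let $\mathsf n_q\le\mathsf n$ count the changes of state between consecutive points of the grid $\{aS/q:0\le a\le q\}$. We have $\mathbf E\,\mathsf n_q(X^\eps)\to\mathbf E\,\mathsf n_q(X)$ as $\eps\to0$, and $\mathbf E\,\mathsf n_q(X)\to\mathbf E\,\mathsf n(X)<\infty$ as $q\to\infty$. Therefore
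\[
\lim_{q\to\infty}\limsup_{\eps\to0}\mathbf P\big(\mathsf n(X^\eps)\ne\mathsf n_q(X^\eps)\big)=0 .
\]
When $\mathsf n=\mathsf n_q$, each cell of the grid contains at most one jump. The values on the grid then determine the number of jumps, the states visited, and the jump times up to an error $S/q$. These values converge in law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
\emph{Step 1: finite-dimensional distributions.} Let $0=n_0\le n_1\le\dots\le n_r$ with $\eps n_a\to t_a$, and fix states $j_1,\dots,j_r$. Put $g_0=f$ and
\[
g_a=\one_{I_{j_a}}\LL^{\eps(n_a-n_{a-1})}_{\sigma^{n_{a-1}}\om}g_{a-1}.
\]
The probability of visiting $I_{j_a}$ at time $n_a$ for all $a$ is $\int g_r$. The operators $\LL^{\eps(n)}_{\om'}$ are contractions of $L^1$ and are uniformly bounded on the dense, compactly embedded subspace $\BV$. Hence the images of a relatively compact subset of $L^1$ under all of them form a relatively compact set. By induction, each $g_a$ stays in a compact set as $\eps$ varies. Lemma~\ref{lem:avg} now gives
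\[
\int g_r\to\big(\ell(f)e^{t_1G}\big)_{j_1}\prod_{a=2}^r\big(e^{(t_a-t_{a-1})G}\big)_{j_{a-1}j_a},
\]
which proves (a).

For (b) we may assume $f\in\BV$, by approximation in total variation. Put $f_n=\LL_\om^{\eps(n)}f$ and $u(t)=\ell(f)e^{tG}$. By Lemma~\ref{lem:count} it suffices to show that
\begin{equation}\label{eq:count}
\mathbf E\,\mathsf n(X^\eps)\to-\int_0^S\sum_iu_i(t)G_{ii}\,dt=\mathbf E\,\mathsf n(X).
\end{equation}

\emph{Step 2: simple basins and $N=N_\eps\to\infty$.} Let $k$ run over the non-negative multiples of $N$ with $k+N\le S/\eps$, and put $g_{k,i,l}=\LL^{\eps(l)}_{\sigma^k\om}(\one_{I_i}f_k)$. Then
\[
\mathbf E\,\mathsf n(X^\eps)=\sum_{k,i}\big(\ell_i(g_{k,i,0})-\ell_i(g_{k,i,N})\big)
=-\eps\sum_{k,i}\sum_{l<N}\big(J^\eps_{\sigma^{k+l}\om}g_{k,i,l}\big)_i .
\]
Since $\|\one_{I_i}f_k\|\le C\|f\|$, we can use \eqref{eq:eq} to replace each flux by $\ell(g_{k,i,l})A(\sigma^{k+l}\om)$. We use $e_q$ for $l\ge q$ and $e_0$ for $l<q$. For any integer $R$, the total error is at most
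\[
C\|f\|\Big(\frac{SRq}{N}+\eps\sum_{0\le n\le S/\eps}\big(e_q+e_0\one_{e_0>R}\big)(\sigma^n\om)\Big).
\]
This vanishes as $\eps\to0$ and then $q,R\to\infty$. Since $\eps N\to0$, Lemma~\ref{lem:avg} gives $\ell_j(g_{k,i,l})=\delta_{ij}u_i(\eps(k+l))+o(1)$ uniformly. Now \eqref{eq:count} follows from Lemma~\ref{lem:birk}.

\emph{Step 3: \textbf{(NR)} and $N_\eps=1$.} Here $\mathbf E\,\mathsf n(X^\eps)=\sum_{n+1\le S/\eps}\int_{H^\eps_{\sigma^n\om}}f_n$. Let $g$ be as in Lemma~\ref{lem:loc}. That lemma, \eqref{eq:onholes} and $A_{ii}=-\sum_{j\ne i}\beta_{ij}$ give
\[
\Big|\eps^{-1}\int_{H^\eps_\om}g+\sum_i\ell_i(g)A_{ii}(\om)\Big|\le CB(\om)\delta_N^\eps(\om)+o(1),
\]
where the $o(1)$ depends on $\om$ and $N$ but not on $g$. The left side is at most $CB(\om)$ for every number of iterations. We may therefore add it to the quantity whose supremum defines $e_q$, and Lemma~\ref{lem:rate} remains true. Thus
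\[
\mathbf E\,\mathsf n(X^\eps)=-\eps\sum_{n+1\le S/\eps}\sum_i\ell_i(f_n)A_{ii}(\sigma^n\om)+o(1),
\]
and \eqref{eq:count} follows from Lemmas~\ref{lem:avg} and~\ref{lem:birk}.
\end{proof}

\section{The diffusion coefficient}\label{sec:diff}
In this section $G$ has a unique stationary distribution $p$. There is then $\gamma>0$ such that $|ue^{tG}|\le Ce^{-\gamma t}|u|$ whenever $\sum_ju_j=0$. Note that $\rho^\eps_n\le K$ and $\rho^\eps_{n+k}(\om)\le\rho^\eps_n(\om)\rho^\eps_k(\sigma^n\om)$.

\subsection{Correlations and the central limit theorem}
\begin{lemma}\label{lem:decay}
For a.e.\ $\om$ and every $S>0$,
\begin{equation}\label{eq:block}
\limsup_{\eps\to0}\rho^\eps_{\lceil S/\eps\rceil}(\om)\le Ce^{-cS},\qquad
\limsup_{\eps\to0}\tau^\eps_S(\om)\le Ce^{-cS}.
\end{equation}
Moreover, there are $\eps_0>0$ and a set $\Omega_0$ of positive measure such that, for $\eps\le\eps_0$,
\begin{equation}\label{eq:visits}
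\rho_n^\eps(\om)\le2Ke^{-c\eps V_n(\om)},\qquad V_n(\om)=\#\{0\le k<n:\sigma^k\om\in\Omega_0\}.
\end{equation}
\end{lemma}
\begin{proof}
Let $L=\lceil S/\eps\rceil$ and fix $q$. By Lemma~\ref{lem:birk} there is $n\in[L/3,2L/3]$ with $e_q(\sigma^n\om)\le\EE e_q+o(1)$. For $f\in\BV_0$ with $\|f\|\le1$, Lemma~\ref{lem:avg} and \eqref{eq:eq} give
\[
\|\LL_\om^{\eps(n)}f\|_1\le Ce^{-\gamma S/3}+\EE e_q+o(1).
\]
Applying \eqref{eq:LY} to the remaining $L-n$ steps and letting $q\to\infty$ proves the first bound in \eqref{eq:block}.

Choose $S$ so that this bound is less than $1/(2K)$. For small $\eps_0$, the set
\[
\Omega_0=\{\om:\rho^\eps_{\lceil S/\eps\rceil}(\om)\le1/(2K)\text{ for all }\eps\le\eps_0\}
\]
has positive measure. A greedy choice gives $r\ge V_n/L-1$ disjoint blocks of length $L$ inside $[0,n)$, each starting at a visit to $\Omega_0$. Then $\rho^\eps_n\le K^{r+1}(2K)^{-r}=K2^{-r}$, which gives \eqref{eq:visits}. Finally, $V_n(\om)\ge n\PP(\Omega_0)/2$ for all large $n$, and summation gives the second bound in \eqref{eq:block}.
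\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(a)]
Let $\eps\le\eps_0$, and let $f_*$ be the constant density. By \eqref{eq:visits}, $\rho^\eps_n(\sigma^{-n}\om)\to0$. Hence $\LL^{\eps(n)}_{\sigma^{-n}\om}f_*$ is Cauchy in $\BV$. Its limit $\phi^\eps_\om$ is a random invariant density, and $\|\phi^\eps_\om\|\le K$.

If $\phi'_\om$ is another one, then $\|\phi'_{\sigma^n\om}-\phi^\eps_{\sigma^n\om}\|_1\to0$, by \eqref{eq:visits} and approximation of $\phi'_\om-\phi^\eps_\om$ in $L^1$ by elements of $\BV_0$. This sequence is stationary, so it vanishes almost surely.

By \eqref{eq:eq}, $\|\phi^\eps_\om-\Pi\phi^\eps_\om\|_1\le Ke_q(\om)$ when $q\eps\le1$. Lemma~\ref{lem:avg}, with $k=-\lfloor S/\eps\rfloor$ and $n=0$, gives $\limsup_\eps|\ell(\phi^\eps_\om)-p|\le Ce^{-\gamma S}$. Let $q,S\to\infty$.
\end{proof}

Fix an observable $\psi$, on which constants may now depend. Since $\tilde\psi^\eps_\om\phi^\eps_\om$ lies in a bounded subset of $\BV_0$, we have $|\Gamma^\eps_n|\le C\rho^\eps_n$. Let $\Psi_\om$ be the column vector $(\mu_j(\psi_\om))_j$, and let $u_\om$ be the row vector with entries $p_j((\Psi_\om)_j-p\Psi_\om)$. Put
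\[
v^\eps=\eps\Big(\Gamma^\eps_0+2\sum_{n\ge1}\Gamma^\eps_n\Big),\qquad
v(\om)=2\int_0^\infty u_\om e^{tG}\hat\Psi\,dt .
\]
The function $v$ is bounded, and $\EE v=D$.

\begin{lemma}\label{lem:GK}
We have $v^\eps\to v$ almost everywhere. Under \textbf{(U)}, the convergence also holds in $L^1(\PP)$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:diff}(a), $\ell(\tilde\psi^\eps_\om\phi^\eps_\om)\to u_\om$. By \eqref{eq:eq} and Lemma~\ref{lem:avg}, uniformly for $q\le n\le S/\eps$,
\[
\Gamma^\eps_n(\om)=\int\psi_{\sigma^n\om}\,\LL_\om^{\eps(n)}(\tilde\psi^\eps_\om\phi^\eps_\om)
=u_\om e^{\eps nG}\Psi_{\sigma^n\om}+O(e_q(\sigma^n\om))+o(1).
\]
Sum over $n$, apply Lemma~\ref{lem:birk} and let $q\to\infty$. This gives
\[
\eps\sum_{n<S/\eps}\Gamma_n^\eps(\om)\to\int_0^Su_\om e^{tG}\,\EE\Psi\,dt .
\]
We may replace $\EE\Psi$ by $\hat\Psi$, because the entries of $u_\om e^{tG}$ sum to zero. The remaining terms contribute at most $C\tau_S^\eps$, so \eqref{eq:block} gives $v^\eps\to v$.

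Finally, $|v^\eps-v|\le\min\{|v^\eps-v|,C(S+1)\}+C\tau_S^\eps$. Bounded convergence and \textbf{(U)} give the second claim.
\end{proof}

\begin{lemma}\label{lem:lind}
Let $\eps\le\eps_0$, $S\ge1$, $n\eps\ge1$ and $\lambda\in\RR$. For $w:\Omega\to\RR$ write $w_k=w(\sigma^k\om)$. Then
\begin{multline*}
\Big|\int e^{i\lambda\sqrt{\eps/n}\,W_n}d\mu^\eps_\om-\prod_{k<n}\Big(1-\frac{\lambda^2w_k}{2n}\Big)\Big|\\
\le C(1+|\lambda|^3)\exp\Big(\frac{\lambda^2}{2n}\sum_{k<n}|w_k|\Big)
\Big(\frac{S^2}{\sqrt{n\eps}}+\frac1n\sum_{k<n}\big(\tau_S^\eps+|v^\eps-w|\big)(\sigma^k\om)\Big).
\end{multline*}
\end{lemma}
\begin{proof}
Write $\mathbf E$ for integration against $\mu^\eps_\om$. Put $x_k=T_\om^{\eps(k)}x$, $\xi_k=\tilde\psi^\eps_{\sigma^k\om}(x_k)$, $s=\lambda\sqrt{\eps/n}$ and $L=2\lceil S/\eps\rceil$. For bounded measurable $F$,
\begin{align}
|\mathbf E[\xi_kF(x_{k+l})]|&\le C\rho^\eps_l(\sigma^k\om)\|F\|_\infty,\label{eq:c1}\\
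|\mathrm{Cov}(\xi_k\xi_{k+l},F(x_{k+2L}))|&\le C\rho^\eps_L(\sigma^{k+L}\om)\|F\|_\infty\qquad(0\le l\le L).\label{eq:c2}
\end{align}
The first bound follows from the definition of $\rho^\eps_l$. For the second, push the measure $\xi_k\xi_{k+l}\,\mu^\eps_\om$ forward to time $k+L$. Its density $g$ is obtained from $\phi^\eps_{\sigma^k\om}$ by two multiplications and two blocks of operators, so $\|g\|\le C$. The covariance equals $\int F\,\LL^{\eps(L)}_{\sigma^{k+L}\om}(g-\phi^\eps_{\sigma^{k+L}\om}\int g)$, which gives \eqref{eq:c2}.

Let $Z_k=\exp(is\sum_{k\le j<n}\xi_j)$, which is a function of $x_k$ and equals $1$ for $k\ge n$. Let $\varphi_k=\mathbf EZ_k$. For $k<n$, Taylor's formula and $\mathbf E\xi_k=0$ give
\[
\varphi_k-\varphi_{k+1}=is\sum_{l=1}^{n-k-1}\mathbf E[\xi_k(Z_{k+l}-Z_{k+l+1})]-\frac{s^2}2\mathbf E[\xi_k^2Z_{k+1}]+O(|s|^3).
\]
By \eqref{eq:c1}, the terms with $l>L$ contribute $O(s^2\sum_{l>L}\rho^\eps_l(\sigma^k\om))$.

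Suppose that $k<n-L$. For $1\le l\le L$ we have $Z_{k+l}-Z_{k+l+1}=is\xi_{k+l}Z_{k+2L}+O(s^2L)$. Also $Z_{k+1}=Z_{k+2L}+O(|s|L)$. Using \eqref{eq:c2} we obtain
\[
\Big|\varphi_k-\Big(1-\frac{\lambda^2v^\eps(\sigma^k\om)}{2n}\Big)\varphi_{k+1}\Big|
\le C\Big(|s|^3L^2+s^2\sum_{l>L}\rho^\eps_l(\sigma^k\om)+s^2L\rho^\eps_L(\sigma^{k+L}\om)\Big).
\]
For $n-L\le k<n$ the same bound holds with the last term replaced by $s^2L$, on estimating each term with $l\le L$ trivially.

Since $\rho_L^\eps\le K\rho_l^\eps$ for $l\le L$, we have $\eps L\rho^\eps_L\le2K\tau^\eps_S$. As $L\le4S/\eps$, the errors sum to at most
\[
C(1+|\lambda|^3)\Big(\frac{S^2}{\sqrt{n\eps}}+\frac1n\sum_{k<n}\tau^\eps_S(\sigma^k\om)\Big).
\]
Replace $v^\eps$ by $w$, and solve the recursion backwards from $\varphi_n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}(b),(c)]
For $w\in L^1(\PP)$ and a.e.\ $\om$, Birkhoff's theorem shows that the product in Lemma~\ref{lem:lind} tends to $e^{-\lambda^2\EE w/2}$ and that the exponential factor stays bounded. By L\'evy's theorem, each CLT therefore reduces to an estimate of the last average in that lemma.

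\emph{Step 1: fixed $\eps$.} We have $\tau^\eps_0\le K(S+1)+\tau^\eps_S$, so \textbf{(U)} gives $\tau_0^\eps\in L^1(\PP)$ for small $\eps$. Thus \eqref{eq:GK} converges absolutely, and $\eps\Sigma_\eps^2=\EE v^\eps\to D$ by Lemma~\ref{lem:GK}. Take $w=v^\eps$. As $n\to\infty$ the average tends a.e.\ to $\EE\tau^\eps_S$, which tends to zero as $S\to\infty$. This proves (b).

\emph{Step 2: the joint limit.} Take $w=v$. The expectation of the average is $\EE(\tau^\eps_S+|v^\eps-v|)$. Under \textbf{(U)} it vanishes as $\eps\to0$ and then $S\to\infty$, which gives convergence in probability.

Under \textbf{(U*)}, the function $\Theta_{S,\delta}=\sup_{\eps\le\delta}(\tau^\eps_S+|v^\eps-v|)$ is integrable for small $\delta$. By \eqref{eq:block}, Lemma~\ref{lem:GK} and dominated convergence, $\lim_{\delta\to0}\EE\Theta_{S,\delta}\le Ce^{-cS}$. This implies \textbf{(U)}. By Birkhoff's theorem, the upper limit of the average as $n\to\infty$ and $\eps\to0$ is a.e.\ at most $\EE\Theta_{S,\delta}$. Let $\delta\to0$ and then $S\to\infty$ along sequences.
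\end{proof}

\subsection{Integrability of the relaxation time}
\begin{proof}[Proof of Theorem~\ref{thm:crit}(a)]
Let $r_n=\EE\rho_n^\eps$ and $L=\lceil S/\eps\rceil$. By \eqref{eq:block} and Fatou's lemma, $\limsup_\eps r_L\le Ce^{-cS}$. Take $S$ large and then $\eps$ small, so that $3K^2r_L\le1/2$. Note that $r_n\le Kr_L$ for $n\ge L$.

For $n'\ge3L$ and $n=\lfloor n'/3\rfloor$, we have $\rho^\eps_{n'}(\om)\le K\rho^\eps_n(\om)\rho^\eps_n(\sigma^{n'-n}\om)$. The two random factors are bounded by $K$ and depend on blocks of the driving sequence at distance at least $n$. Their covariance is thus at most $4K^2\alpha(n)$, and
\[
r_{n'}\le K^2r_Lr_n+4K^3\alpha(n).
\]
Every partial sum $Q=\sum_{n=L}^{n_1}r_n$ therefore satisfies $Q\le2LKr_L+Q/2+12K^3\sum_n\alpha(n)$. Hence $\limsup_\eps\EE\tau^\eps_S\le CSe^{-cS}$.
\end{proof}

For general driving we measure time by the accumulated leak.

\begin{lemma}\label{lem:matrix}
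Given $m$ and $c_*,C_*>0$, there are $t_*,\kappa\in(0,1)$ with the following property. Let $M_1,\dots,M_r$ be stochastic $m\times m$ matrices, and let $t_l\in[0,t_*]$ satisfy $1\le\sum_lt_l\le2$. Suppose that $(M_l)_{ii}\ge1-C_*t_l$ and that each graph $\{i\to j:(M_l)_{ij}\ge c_*t_l\}$ is rooted. Then $|uM_1\cdots M_r|\le(1-\kappa)|u|$ whenever $\sum_ju_j=0$.
\end{lemma}
\begin{proof}
Put $w=2^{-m^2}/(2m)$ and $t_*=\min\{w,1/(2C_*)\}$. Some graph occurs for a set of indices of total weight at least $2mw$. Inside this set choose $m$ successive groups, each of weight at least $w$.

Every vertex is joined to a fixed root of this graph by a path of length less than $m$. Make the $a$th move of the path at any index of the $a$th group, and stay put at all other indices. Summing over these choices gives probability at least
\[
\min\{1,c_*w\}^m\prod_l(1-C_*t_l)\ge\min\{1,c_*w\}^me^{-4C_*}=:\kappa .
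\]
So the product has a column with all entries at least $\kappa$, which gives the contraction.
\end{proof}

\begin{lemma}\label{lem:clock}
Under \textbf{(A5)}, for all small $\eps$, a.e.\ $\om$ and all $n$,
\[
\rho_n^\eps(\om)\le C\exp\Big(-c\sum_{k<n}h^\eps(\sigma^k\om)\Big).
\]
\end{lemma}
\begin{proof}
Write $h_k=h^\eps(\sigma^k\om)$, and call the sum of the $h_k$ over a set of times its \emph{weight}. Take $t_*,\kappa$ from Lemma~\ref{lem:matrix} with $C_*=K\max_i\|\phi_i\|$, and note that $M^\eps_N(\sigma^k\om)_{ii}\ge1-C_*\sum_{l<N}h_{k+l}$. Fix $S\ge2$, and $N$ as in \textbf{(A5)}. Let $\eps$ be below the threshold in \textbf{(A5)}, and so small that $4N\sup\eta^\eps\le\min\{t_*,\theta^N\}$.

Suppose that $[0,n)$ has weight at least $S+3$. Let $n_1$ be the first time at which $[0,n_1)$ has weight at least $S+1$; this weight is at most $S+2$. Let $f\in\BV_0$ with $\|f\|\le1$, and put $f_k=\LL_\om^{\eps(k)}f$. For $k\ge2N$, the function $g=f_k-\Pi f_k$ satisfies $\ell(g)=0$ and $\|g\|\le C$, and $\|g\|_1\le C\theta^N$ by Lemma~\ref{lem:loc}. So by \eqref{eq:LY} and \eqref{eq:leak},
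\[
\Delta_k:=\big|\ell(f_{k+N})-\ell(f_k)M^\eps_N(\sigma^k\om)\big|
=\big|\ell(\LL^{\eps(N)}_{\sigma^k\om}g)\big|\le C\sum_{l<N}\theta^lh_{k+l}.
\]
The sum of $\Delta_k$ over $2N\le k\le n_1-N$ is at most $CS$. Hence, over some residue class modulo $N$, it is at most $CS/N$. The corresponding blocks $[k,k+N)$ are consecutive and cover all but at most $4N$ times in $[0,n_1)$. Their total weight is thus at least $S$, and each has weight at most $t_*$.

Let $k_1\le n_1$ be the end of the last block. Grouping the blocks and applying Lemma~\ref{lem:matrix} gives
\[
\|f_{k_1}\|_1\le(1-\kappa)^{\lfloor S/2\rfloor}+CS/N+C\theta^N .
\]
The interval $[k_1,n)$ has weight at least $1$, so $n-k_1\ge N$. By \eqref{eq:LY}, $\|f_n\|\le C\theta^N+K_0\|f_{k_1}\|_1$. The constants do not depend on $S$ or $N$, so choosing $S$ and then $N$ large gives $\rho^\eps_n(\om)\le1/2$.

For general $n$, cut $[0,n)$ into intervals of weight between $S+3$ and $S+4$ and one remainder of smaller weight, and use submultiplicativity.
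\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}(b)]
Let $\beta_*=\inf_{n\ge1}\frac1n\sum_{k<n}\beta\circ\sigma^k$. Lemma~\ref{lem:clock} gives $\tau^\eps_0\le C(1+1/\beta_*)$ for all small $\eps$. If $\beta_*(\om)<y$, then some Birkhoff average of $\one_{\{\beta<2y\}}$ at $\om$ exceeds $1/2$. By the maximal ergodic inequality,
\[
\PP(\beta_*<y)\le2\,\PP(\beta<2y).
\]
Integrating against $y^{-2}dy$ gives $\EE(1/\beta_*)\le4\,\EE(1/\beta)<\infty$.
\end{proof}

In the non-resonant case, \textbf{(A5)} can be read off from the holes.

\begin{lemma}\label{lem:A5}
Assume \textbf{(NR)}, with (i) uniform in $\om$. Suppose that for some $c_1>0$ the graph $\{i\to j:\mu_i(H^\eps_{ij,\om})\ge c_1\leb(H^\eps_\om)\}$ is rooted for all small $\eps$ and a.e.\ $\om$. Then \textbf{(A5)} holds.
\end{lemma}
\begin{proof}
By \eqref{eq:triple} and Lemma~\ref{lem:cont}, both $\eta^\eps$ and the $o(1)$ in \eqref{eq:add} tend to zero uniformly. Among the times $k<N$, one rooted graph accounts for a fraction at least $2^{-m^2}$ of $\sum_{k<N}\leb(H^\eps_{\sigma^k\om})$. By \eqref{eq:add}, its edges satisfy the inequality in \textbf{(A5)} with $c_*=2^{-m^2-2}c_1$ for small $\eps$.
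\end{proof}

\begin{remark}\label{rem:compare}
Consider the setting of \cite{GP}, with the labels used there and the conventions of Section~\ref{sec:prelim}. Mixing of the $\mu_j$ is used in \cite[Section 6]{GP}, and (P5) is \eqref{eq:LY}. Conditions (I5) and (P7) give $H^0\cap P=\emptyset$. Conditions (P2) and (P3) give \textbf{(NR)}(i) uniformly in $\om$. By (I6), (P4) and Lemma~\ref{lem:cont}, each hole between neighbouring intervals has length and $\mu_i$-measure comparable to $\eps$.

Hence \textbf{(NR)} and \textbf{(A5)} hold, $G$ is the irreducible generator $\bar G$ of \cite{GP}, and Theorem~\ref{thm:crit}(b) applies with constant $\beta$. This recovers \cite[Theorems 1.2 and 1.3]{GP} without the finite range hypothesis, (P6), (O1), the centering of $\psi$, or positivity of the variance.
\end{remark}

\section{Examples: Random paired tent maps and zigzag maps}\label{sec:ex}
\subsection{Random paired tent maps}
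The paired tent map $T_{a,b}$ of \cite{Horan} acts on $[-1,1]$ by
\[
T_{a,b}(x)=b-2(1+b)|x+\tfrac12|\quad(x<0),\qquad
T_{a,b}(x)=-a+2(1+a)|x-\tfrac12|\quad(x>0).
\]
Here $I_1=[-1,0]$ and $I_2=[0,1]$. The formula below was proved in \cite{GP} for $a,b$ taking finitely many positive values.

\begin{corollary}
Let $a,b:\Omega\to[0,1]$ be measurable with $\EE\,(a+b)^{-1}<\infty$, and let $T^\eps_\om=T_{\eps a_\om,\eps b_\om}$. Then all conclusions of Theorem~\ref{thm:diff} hold, and
\[
\lim_{\eps\to0}\eps\Sigma_\eps^2=\frac{2\,\EE a\,\EE b}{(\EE a+\EE b)^3}\Big(\EE\int_{I_1}\psi_\om-\EE\int_{I_2}\psi_\om\Big)^2 .
\]
\end{corollary}
\begin{proof}
We recall why \eqref{eq:LY} holds for small $\eps$ (cf.\ \cite{Horan}). A composition of three maps has slopes of modulus at least $8$. Its branch endpoints lie in clusters of at most three points around those of $T_{0,0}^3$. Hence $\var(\LL_\om^{\eps(3)}f)\le\frac78\var f+C\|f\|_1$, and this iterates to \eqref{eq:LY}.

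We have $P=\{0,\pm1\}$ and $H^0=\{\pm\frac12\}$. The two holes have measures $\eps b/(1+\eps b)$ and $\eps a/(1+\eps a)$, so \textbf{(NR)} holds with $G_{12}=\EE b$ and $G_{21}=\EE a$. One hole always carries at least half of the total, so Lemma~\ref{lem:A5} applies. Now use Theorem~\ref{thm:crit}(b) with $\beta=c(a+b)$, and compute $D$ for the two-state chain.
\end{proof}

\subsection{Random zigzag maps}
Let $T^0$ be the odd, continuous, piecewise affine map of $[-1,1]$ whose graph over $[0,1]$ joins $(0,0)$, $(\frac13,1)$, $(\frac23,0)$ and $(1,1)$. Its basins are $I_1=[-1,0]$ and $I_2=[0,1]$, and $\phi_j=\one_{I_j}$.

Let $a,b,s,r$ be bounded measurable functions on $\Omega$, with $r\ge0$. Let $T^\eps_\om$ be affine between consecutive points of $\{0,\frac29,\pm\frac13,\pm\frac23,\pm1\}$, agree with $T^0$ at $\pm\frac13$ and $\pm1$, and satisfy
\[
T^\eps_\om(\tfrac23)=-\eps a_\om,\quad T^\eps_\om(-\tfrac23)=\eps b_\om,\quad
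T^\eps_\om(0)=\eps s_\om,\quad T^\eps_\om\big((\tfrac29)^\pm\big)=\tfrac23\pm\tfrac13\eps r_\om .
\]
Thus $s$ moves the boundary fixed point, and $r$ perturbs a critical orbit that lands on a hole. For small $\eps$ the slopes exceed $5/2$ in modulus and the branch domains are fixed, so \eqref{eq:LY} holds by \cite{LaY}. Condition \textbf{(D)} is clear.

\begin{lemma}\label{lem:zig}
Let $\zeta=-\sum_{k\ge0}3^{-k-1}s\circ\sigma^k$ and $a^*=(a+\zeta\circ\sigma)^+$. Then
\[
G_{12}=\tfrac23\,\EE(b-\zeta\circ\sigma)^+,\qquad
G_{21}=\tfrac23\,\EE a^*-\tfrac29\,\EE\min\{a^*,r\circ\sigma^{-1}\}.
\]
\end{lemma}
\begin{proof}
A subscript $N$ on $a,a^*,r,s,\zeta$ denotes evaluation at $\sigma^N\om$. Let $f^N_y$ be the profiles of $\LL_\om^{\eps(N)}\phi_2$; they are bounded uniformly in $N$. Here $P=\{0,\frac23,\pm1\}$, and $f^N_y\equiv\phi_2(y)$ for $y\notin P$ by Lemma~\ref{lem:cont}. Formula \eqref{eq:tangent} then gives
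\[
f^N_{2/3}(u)=1-\tfrac13\one_{|u|<r_{N-1}/3}\qquad(N\ge1).
\]
The profile at $0$ is transported by $u\mapsto3u+s_N$, which sends $\zeta_N$ to $\zeta_{N+1}$. It also receives the image of $f^N_{2/3}$ under $u\mapsto3|u|-a_N$. Hence
\[
\int_{-\infty}^{\zeta_{N+1}}f_0^{N+1}-\int_{-\infty}^{\zeta_N}f_0^N
=\int_{|u|<a_N^*/3}f^N_{2/3}=\tfrac23a^*_N-\tfrac29\min\{a_N^*,r_{N-1}\}.
\]
By \eqref{eq:explicit}, $(F_N)_{21}=\int_{-\infty}^0f^N_0=\int_{-\infty}^{\zeta_N}f_0^N+O(1)$. Dividing by $N$ and taking expectations gives $G_{21}$. The computation for $\phi_1$ is the same, with the map $u\mapsto b_N-3|u|$ and the constant profile $1$ at $-\frac23$.
\end{proof}

The series defining $\zeta$ also occurs in the annealed exchange rate for independent noise in \cite[Section 3.2]{KL}.

\begin{example}[Rates depend on time correlations]\label{ex:res}
Let $s=0$ and $b=1$, and let $a=r$ take the values $1$ and $2$ with equal probability. The averaged size of the hole from $I_2$ to $I_1$ is $\eps+o(\eps)$. Yet $G_{21}=13/18$ if successive values are independent, and $G_{21}=7/9$ if they alternate.

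Next let $r=0$, $a=s/2$ and $b=-s/2$. If $s\equiv1$ or $s\equiv-1$, then $\zeta=-s/2$ and $G=0$. If these two maps alternate, then $\zeta=-s/4$ and $G_{12}=G_{21}=1/4$.
\end{example}

\begin{example}[Subsequences are needed for general basins]\label{ex:sub}
Define $T^0$ on $[-1,2]$ as follows. On $[-1,0]$ it is the zigzag map. It maps the three thirds of $[0,1]$ increasingly and affinely onto $[0,1]$, $[-1,0]$ and $[1,2]$, and it maps each third of $[1,2]$ in the same way onto $[1,2]$. Let $I_1$ and $I_2$ be the basins of $[-1,0]$ and $[1,2]$. Up to a null set, $I_2\cap[0,1]=\bigcup_{k\ge0}3^{-k}[\frac23,1]$.

Perturb only the value at $-\frac23$, raising it to $\eps$. Starting from $\mu_1$, each of the first $N$ steps injects density $\frac23+o(1)$ into $[0,\eps]$, and injected points keep their basin up to time $N$. So
\[
(M^\eps_N)_{12}=\tfrac23N\,\leb(I_2\cap[0,\eps])+o(\eps).
\]
Thus $G_{12}=1/3$ along $\eps=3^{-k}$, and $G_{12}=1/6$ along $\eps=2\cdot3^{-k}$.
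\end{example}

We finish with the optimality of the moment condition. Driving by a tower to slow the decay of averaged correlations goes back to Buzzi \cite{Buzzi}.

\begin{proof}[Proof of Theorem~\ref{thm:crit}(c)]
Take the zigzag maps with $s=r=0$ and $b=a\in(0,1]$. We may remove $\frac29$ from the critical set, so that $P=\{0,\pm1\}$. Then \textbf{(NR)} holds with $H^0=\{\pm\frac23\}$, Lemma~\ref{lem:A5} gives \textbf{(A5)}, and $h^\eps\asymp\eps a$. Let $\psi(x)=\operatorname{sign}x$. The maps are odd, so the unique random invariant density is even and $\tilde\psi^\eps=\psi$.

\emph{Step 1: a single map.} Let $T_\delta$ be the map with $\eps a=\delta$. We apply our results to this deterministic family with parameter $\delta$. Its rates are $G_{12}=G_{21}=2/3$, and \eqref{eq:visits} gives $\rho^\delta_n\le Ce^{-c\delta n}$. Theorem~\ref{thm:diff} then gives $\delta\Sigma_\delta^2\to3/2$.

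Let $f$ be a density with $\|f\|\le K$. Applying the decay estimate twice, and using $\int\psi\phi^\delta=0$, we get
\[
\Big|\int(\psi\circ T_\delta^k)(\psi\circ T_\delta^{k+l})f-\Gamma_l^\delta\Big|\le Ce^{-c\delta(k+l)} .
\]
Summation gives $|\int W_n^2f-n\Sigma_\delta^2|\le C\delta^{-2}$. So there are $\delta_0,C_0>0$ such that
\begin{equation}\label{eq:lower}
\int W_n^2f\ge n/\delta\qquad\text{for }\delta\le\delta_0\text{ and }n\ge C_0/\delta .
\end{equation}

\emph{Step 2: the driving.} Choose $1=y_0>y_1>\cdots\to0$ such that $\int_{(y_i,y_{i-1}]}a^{-1}d\nu\ge i$. Put $n_i=\lceil i/y_i\rceil$, and define a height function by $R(a)=2n_i$ for $a\in(y_i,y_{i-1}]$. Take the two-sided Bernoulli shift whose symbols have law proportional to $R^{-1}\nu$. Let $\sigma$ be the tower over this shift whose height is $R$ evaluated at the zeroth symbol. It is invertible and ergodic for its normalised invariant measure, and the current symbol $a(\om)$ has law $\nu$.

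Fix a small $\eps$, and let $i\ge C_0/\eps$. Suppose that $a(\om)\in(y_i,y_{i-1}]$ and that $\om$ lies in the lower half of its column. Then the next $n_i$ maps all equal $T_{\eps a(\om)}$, and \eqref{eq:lower} applies with $f=\phi^\eps_\om$ and $n=n_i$. Therefore
\[
\frac1{n_i}\EE\int W_{n_i}^2\,d\mu^\eps_\om\ge\frac1{2\eps}\int_{(y_i,y_{i-1}]}\frac{d\nu(a)}a\ge\frac i{2\eps}.
\]
The left side is a Ces\`aro mean of the partial sums of \eqref{eq:GK}. These partial sums are therefore unbounded.
\end{proof}

\end{document}
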